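# Self-consistent theory of a driven-dissipative Fermi gas: collision threshold for FFLO-type pairing fluctuations

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an attractive two-component Fermi gas coupled to two fermion baths with chemical potentials $\mu\pm\delta\mu$, within the self-consistent $T$-matrix approximation (SCTMA). Non-self-consistent theory predicts Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) type pairing fluctuations and a re-entrant superfluid transition in this system. Whether they survive self-consistency has been an open question, which we answer in the weak-coupling limit. There the nonlinear SCTMA equations reduce to one ordinary differential equation with a unique physical solution. We prove that the answer depends on $\kappa=2\pi\gamma/(ma_s^2)$, where $\gamma$ is the bath-induced damping and $a_s$ the scattering length. FFLO-type fluctuations dominate at low temperature when $\kappa\ge3\delta\mu^2$. They dominate at no temperature when $\kappa\le\delta\mu^2/10$. For small $\kappa$ the re-entrance also disappears, and the critical bias of the uniform instability doubles. At arbitrary coupling we derive a bound on the entropy production, which excludes FFLO-type fluctuations from any regular $\gamma\to0$ limit.

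## I. Introduction

An ultracold Fermi gas can be tuned from the Bardeen-Cooper-Schrieffer (BCS) regime to a Bose-Einstein condensate (BEC) of molecules [1]. Coupling it to particle reservoirs adds a second handle, since the distribution of the atoms need no longer be thermal.

Kawamura, Hanai, Kagamihara, Inotani, and Ohashi [2] studied such a gas between two biased baths with a non-equilibrium $T$-matrix approximation (NETMA). The baths produce a two-step distribution. This enhances pairing fluctuations of FFLO type [3] and makes the superfluid transition re-entrant. Later work treated the ordered states in mean-field theory [4], stabilized the FFLO state on a lattice [5], and carried the mechanism over to voltage-biased superconductors [6], most recently with impurities and asymmetric leads [7]. See Ref. [8] for a review.

In these theories the propagators in the pairing ladder carry the distribution of the baths. However, the interaction that pairs the atoms also makes them collide, and collisions erode the two steps. The authors of Ref. [2] noted that NETMA overestimates the FFLO-type fluctuations. They expected a narrower FFLO regime to survive in SCTMA [9], and left this problem open.

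In this paper we show that the expectation holds above a threshold in the damping and fails below it. Table I collects our principal results.

**Table I.** Weak-coupling results. Here $\kappa=2\pi\gamma/(ma_s^2)$, $T$ is the bath temperature, and $T_{c0}$ is the equilibrium transition temperature.

| Damping | Dominant pairing fluctuations | Line of the $q=0$ instability |
|---|---|---|
| $\kappa\to0$ | BCS type | $T^2+3\delta\mu^2/\pi^2=T_{c0}^2$, not re-entrant |
| $\kappa\le\frac1{10}(\delta\mu^2+\pi^2T^2/3)$ | BCS type | |
| $\kappa\ge3\delta\mu^2$, low $T$ | FFLO type | preempted |
| $\kappa\to\infty$ | collisionless theory | re-entrant |

Several ingredients are known from other fields. Weakly open systems are expected to approach Gibbs states fixed by balance equations [10], and the hot-electron limit is standard in mesoscopic physics [11]. Moor, Volkov, and Efetov [12] used that limit for a biased superconductor and found nonuniform states at finite order parameter. Lunkin *et al.* [13] interpolated between thermal and nonthermal superconducting states with a phenomenological relaxation time. We also use the $H$-theorem for self-consistent approximations [14], and the observation of Kabanov and Alexandrov [15] that a Fourier transform in energy turns the Fermi-liquid collision integral into a differential operator. What we add is the treatment of the pairing problem with the full nonlinear collision term, and the threshold that follows from it.

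Section II formulates SCTMA and its weak-coupling limit. Section III presents the results, and the longer proofs are in the appendices. We set $\hbar=k_{\rm B}=1$ and take unit volume.

## II. Formulation

### A. Model

We use the model of Ref. [2]. The main system is

$$
H_{\rm sys}=\sum_{\mathbf p,s}\varepsilon_{\mathbf p}a^\dagger_{\mathbf p s}a_{\mathbf p s}
-U\sum_{\mathbf p,\mathbf p',\mathbf q}a^\dagger_{\mathbf p\uparrow}a^\dagger_{\mathbf q-\mathbf p\downarrow}a_{\mathbf q-\mathbf p'\downarrow}a_{\mathbf p'\uparrow},
\tag{1}
$$

with $\varepsilon_{\mathbf p}=p^2/2m$ and a fixed momentum cutoff. The coupling $U$ is related to $a_s$ as usual. Two equally coupled wide-band baths at temperature $T$ give the self-energies $\Sigma^{\rm R}_{\rm env}=-2i\gamma$ and $\Sigma^<_{\rm env}=4i\gamma F$, where

$$
F(\omega)=\tfrac12\left[n_T(\omega-\mu-\delta\mu)+n_T(\omega-\mu+\delta\mu)\right],\qquad n_T(x)=\frac1{e^{x/T}+1}.
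\tag{2}
$$

### B. Self-consistent $T$-matrix approximation (SCTMA)

For a uniform normal steady state, define the spectral weight $A$ and the distribution $f$ by $A=-{\rm Im}\,G^{\rm R}/\pi$ and $G^<=2\pi iAf$. We abbreviate $1=(\mathbf p_1,\omega_1)$ and $\int_1=\sum_{\mathbf p_1}\int d\omega_1$. The ladder of dressed propagators is

$$
\Gamma^{\rm R}=\frac{-U}{1-U\chi},\qquad
\chi(\mathbf q,\nu)=\int_1\int d\omega_2\,\frac{A_1A_2(1-f_1-f_2)}{\omega_1+\omega_2-\nu-i0}\bigg|_{\mathbf p_2=\mathbf q-\mathbf p_1}.
\tag{3}
$$

The lesser component of the ladder is $|\Gamma^{\rm R}|^2$ times the product of two lesser propagators. Hence the interaction self-energy $\Sigma^<=i\Sigma_{\rm in}$ is

$$
\Sigma_{\rm in}(1)=2\pi\int_2\int_3|\Gamma^{\rm R}(1+2)|^2A_2A_3A_4\,(1-f_2)f_3f_4 ,
\tag{4}
$$

where the label 4 stands for $1+2-3$. The component $\Sigma^>=-i\Sigma_{\rm out}$ follows from $f\leftrightarrow1-f$. The Dyson equation gives $G^{\rm R}=[\omega-\varepsilon_{\mathbf p}+2i\gamma-\Sigma^{\rm R}]^{-1}$, with $-2\,{\rm Im}\,\Sigma^{\rm R}=\Sigma_{\rm in}+\Sigma_{\rm out}$, and

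$$
f=\frac{4\gamma F+\Sigma_{\rm in}}{4\gamma+\Sigma_{\rm in}+\Sigma_{\rm out}}.
\tag{5}
$$

NETMA evaluates Eqs. (3) and (4) with a Lorentzian $A$ and with $f=F$. By Eq. (5), the latter choice presupposes that $\gamma$ exceeds the collision rates.

### C. SCTMA in the weak-coupling limit

Let $\Delta_0=\pi e^{-\gamma_{\rm E}}T_{c0}$, where $\gamma_{\rm E}$ is Euler's constant. We take $p_{\rm F}a_s\to0^-$ at fixed $T/\Delta_0$, $\delta\mu/\Delta_0$, and $\kappa/\Delta_0^2$, where

$$
\kappa=\frac{2\pi\gamma}{ma_s^2}=\frac{4\pi\gamma\,\varepsilon_{\rm F}}{(p_{\rm F}a_s)^2}.
\tag{6}
$$

Near the Fermi surface, $f$ then depends only on $\epsilon=\omega-\mu$.

It is convenient to write $f(\epsilon)={\rm Prob}(X>\epsilon)$ for a random energy $X$, and to denote averages by $\langle\cdots\rangle$. Likewise $F={\rm Prob}(Y>\epsilon)$, where $Y$ is $\pm\delta\mu$ plus $T$ times an independent logistic variable. The variance of $Y$ is

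$$
\sigma^2=\delta\mu^2+\pi^2T^2/3 .
\tag{7}
$$

Let $S=X_1+X_2-X_3$, with independent copies $X_i$ of $X$, and write $x_+=\max(x,0)$. Appendix A reduces Eqs. (4) and (5) to

$$
\left[\kappa+\langle(S-\epsilon)^2\rangle\right]f(\epsilon)=\kappa F(\epsilon)+\langle(S-\epsilon)_+^2\rangle ,
\tag{8}
$$

and Eq. (3) to

$$
-\frac1{N_0\Gamma^{\rm R}(q,2\mu+2z)}=\left\langle\ln\frac{-2i(z-W)}{\Delta_0}\right\rangle,\qquad W=X-Q\zeta .
\tag{9}
$$

Here $N_0=mp_{\rm F}/2\pi^2$, $Q=v_{\rm F}q/2$, and $\zeta$ is uniform on $[-1,1]$.

This reduction is a controlled expansion of the usual degenerate-gas kind. It holds at any fixed distance from the instability. Results 2–4 below are proved rigorously for Eqs. (8) and (9).

### D. Condition for the superfluid instability

The normal state is unstable when $\Gamma^{\rm R}$ has a pole with ${\rm Im}\,z>0$ [16]. We will find that $X$, and hence $W$, is symmetric.

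For $z=x+iy$ with $y>0$, the imaginary part of Eq. (9) is $-\langle\arctan[(x-W)/y]\rangle$, which vanishes only at $x=0$. On that line the real part increases with $y$ without bound, starting from

$$
r(Q)=\left\langle\ln\frac{2|X-Q\zeta|}{\Delta_0}\right\rangle .
\tag{10}
$$

A growing mode therefore exists exactly when $r(Q)<0$ for some $Q$, and its frequency is $2\mu$.

As in Ref. [2], we classify pairing fluctuations by the position of the peak of $-\Gamma^{\rm R}(q,2\mu)=1/[N_0r(Q)]$. They are of *BCS type* if $r(Q)>r(0)$ for all $Q>0$. They are of *FFLO type* if $r(Q)<r(0)$ for some $Q$.

## III. Pairing properties of the self-consistent steady state

### A. Weak damping at arbitrary interaction strength

We begin with the full equations (3)–(5). Equation (5) can be written as

$$
A\left[(1-f)\Sigma_{\rm in}-f\Sigma_{\rm out}\right]=4\gamma A(f-F).
$$

Multiply by a function $\phi$, integrate, and symmetrize over the four labels. This gives

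$$
4\gamma\int_1\phi A(f-F)=\frac\pi2\int_1\!\int_2\!\int_3|\Gamma^{\rm R}|^2A_1A_2A_3A_4\,(\phi_1+\phi_2-\phi_3-\phi_4)(P_{\rm in}-P_{\rm out}),
\tag{11}
$$

with $P_{\rm in}=(1-f_1)(1-f_2)f_3f_4$ and $P_{\rm out}=f_1f_2(1-f_3)(1-f_4)$. For $\phi=\ln[(1-f)/f]$, the right side is the collisional entropy production $\mathcal D$. Its integrand is proportional to $(P_{\rm in}-P_{\rm out})\ln(P_{\rm in}/P_{\rm out})\ge0$ [14].

**Result 1.** *For $T>0$ and any $a_s$, every normal solution with $N$ atoms and absolutely convergent collision integrals obeys*

$$
\int_1A(f-F)=\int_1\omega A(f-F)=0,\qquad 0\le\mathcal D\le4\gamma N\ln\cosh\frac{\delta\mu}{T}.
\tag{12}
$$

The sum rules follow from $\phi=1$ and $\phi=\omega$. Since $\ln[(1-f)/f]$ decreases with $f$,

$$
\mathcal D\le4\gamma\int_1A(f-F)\ln\frac{1-F}{F}.
$$

With $x=(\omega-\mu)/T$ and $c=\cosh(\delta\mu/T)$, we have $(1-F)/F=e^x(c+e^x)/(1+ce^x)$. The term $x$ in the logarithm drops out by the sum rules, and the remainder is at most $\ln c$ in modulus. Finally, $\int_1A|f-F|\le\int_1A(f+F)=N$. This proves Eq. (12).

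Now suppose that isotropic solutions have a *regular limit* as $\gamma\to0$ at fixed $a_s$. By this we mean that they converge, together with the integrals above, to a normal solution with continuous $A>0$, $0<f<1$, and $\Gamma^{\rm R}\ne0$. We assume this regularity and do not prove it.

The limit has $\mathcal D=0$, so $\phi_1+\phi_2=\phi_3+\phi_4$ for every collision. Taking 3 and 4 at the midpoint of 1 and 2 shows that $\phi$ is affine. Isotropy then gives $f=n_{T_*}(\omega-\mu_*)$. The sum rules fix $T_*$ and $\mu_*$ through the equilibrium SCTMA density of states $\rho_*$:

$$
\int d\omega\,\omega^k\rho_*(\omega)\left[n_{T_*}(\omega-\mu_*)-F(\omega)\right]=0,\qquad k=0,1 .
\tag{13}
$$

In a thermal state the Cauchy-Schwarz inequality gives

$$
\chi(\mathbf q,2\mu_*)=T_*\sum_{\mathbf p,n}G(\mathbf p,i\omega_n)\,G(\mathbf p-\mathbf q,i\omega_n)^*<\chi(0,2\mu_*)\qquad(\mathbf q\ne0).
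$$

A regular weak-damping limit thus has no FFLO-type regime anywhere in the BCS-BEC crossover. Its critical bias follows from Eq. (13), with $T_*$ set equal to the equilibrium transition temperature.

### B. BCS regime

#### 1. Steady-state distribution

Define

$$
g(t)=\frac{\langle e^{iXt}\rangle}{t},\qquad g_0(t)=\frac{\langle e^{iYt}\rangle}t=\frac{\pi T\cos(\delta\mu\,t)}{\sinh\pi Tt},\qquad M^2=\kappa+3\sigma^2 .
$$

**Result 2** (Appendix B). *For $\kappa,\sigma>0$, Eq. (8) has exactly one solution with $\langle X^4\rangle<\infty$. It is symmetric, it has $\langle X^2\rangle=\sigma^2$, and it satisfies*

$$
-g''+2g^3+M^2g=\kappa g_0\qquad(t>0).
\tag{14}
$$

The moment condition ensures that the collision integral for the energy converges absolutely.

For every $\kappa$, the gas has the energy of a thermal gas at temperature

$$
T_*=\sqrt3\,\sigma/\pi=\sqrt{T^2+3\delta\mu^2/\pi^2}.
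$$

At $\kappa=0$, Eq. (14) is solved by the corresponding thermal function $g_*=\pi T_*/\sinh\pi T_*t$.

In terms of $h=1-2f$ and $h_0=1-2F$, Eq. (8) reads, for $\epsilon>0$,

$$
h(\epsilon)=\frac{\kappa h_0(\epsilon)+J(\epsilon)}{\epsilon^2+M^2},\qquad J(\epsilon)=\langle j(\epsilon,|S|)\rangle,\qquad j(\epsilon,s)=2\epsilon s+(\epsilon-s)_+^2 .
\tag{15}
$$

Since $J$ is continuous, the two steps remain sharp at $T=0$. Collisions reduce their height by the exact factor $\kappa/(\kappa+4\delta\mu^2)$.

#### 2. Threshold for FFLO-type pairing fluctuations

**Result 3** (Appendix C).

*(i) If $\kappa\le\sigma^2/10$, then $r(Q)>r(0)$ for every $Q>0$.*

*(ii) If $\kappa\ge3\delta\mu^2$ and $T=0$, then $r(Q=\delta\mu)<r(0)-0.006$. The inequality $r(\delta\mu)<r(0)$ persists at sufficiently low $T>0$.*

At $T=0$ the fluctuations therefore change character within the interval

$$
\frac1{10}\le\frac{4\pi\gamma\,\varepsilon_{\rm F}}{(p_{\rm F}a_s)^2\,\delta\mu^2}\le3 .
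\tag{16}
$$

Sharp steps alone do not suffice, because they are present for every $\kappa>0$.

The threshold damping is much smaller than $\Delta_0$. There is thus a wide window between it and the large damping that destroys the FFLO instability by level broadening [4].

Result 3 also determines the character of the whole phase boundary.

*For $\kappa\le\Delta_0^2/40$, there is no FFLO-type regime anywhere in the normal phase.* Jensen's inequality gives $r(0)\le\ln(2\sigma/\Delta_0)$. The stable region therefore has $\sigma\ge\Delta_0/2$, and part (i) applies.

*For $\kappa\ge3\Delta_0^2$ and $T=0$, the FFLO instability preempts the uniform one.* The function $j(\epsilon,\sqrt y)$ is concave in $y$, and $\langle S^2\rangle=3\delta\mu^2$. Hence $h\le2\sqrt3\,\delta\mu\,\epsilon/M^2$ for $\epsilon<\delta\mu$. With $x=\delta\mu/\Delta_0$,

$$
r(0)\ge\ln2x-\int_0^{\delta\mu}\frac h\epsilon\,d\epsilon\ \ge\ \ln2x-\frac2{\sqrt3}\frac{x^2}{1+x^2}.
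$$

The last expression increases with $x$ and is positive at $x=1$. So $r(0)$ can vanish only for $\delta\mu<\Delta_0$, where part (ii) applies.

For orientation, Ref. [2] shows an FFLO-type point at $\gamma=0.01\varepsilon_{\rm F}$, $(p_{\rm F}a_s)^{-1}=-0.6$, and $\delta\mu=0.112\varepsilon_{\rm F}$. These values give $\kappa\approx3.6\,\delta\mu^2$. Our expansion is not controlled at this coupling, but the estimate places that calculation near the threshold.

#### 3. Re-entrance and the critical bias

**Result 4** (Appendix D). *There are absolute constants $c_0,C>0$ with the following property. In the region $\kappa\le c_0\sigma^2$, the quantity $r(0)$ increases strictly with $T$ at fixed $\delta\mu$ and $\kappa$, and*

$$
\left|r(0)-\ln(T_*/T_{c0})\right|\le C\kappa/\sigma^2 .
\tag{17}
$$

Take $\kappa\le\min(c_0,1/10)\,\Delta_0^2/4$. Then $r(0)$ is negative for $\sigma<\Delta_0/2$ and increases with $T$ for larger $\sigma$. Each bias has at most one transition temperature $T^{\rm c}$, so the transition is not re-entrant. It lies on the curve

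$$
(T^{\rm c})^2+\frac{3\,\delta\mu^2}{\pi^2}=T_{c0}^2\left[1+O(\kappa/\Delta_0^2)\right].
\tag{18}
$$

As $\kappa\to0$, the critical bias at $T=0$ tends to $\pi T_{c0}/\sqrt3\simeq1.03\Delta_0$. Without collisions it is $0.5\Delta_0$ for the uniform instability and $0.754\Delta_0$ for the FFLO instability [3]. Collisions remove the FFLO regime, but they extend the pairing instability to larger bias.

In the opposite limit, Eq. (15) gives $|h-h_0|\le{\rm const}\times\min(\epsilon,\sigma)/(\epsilon^2+\kappa)$. So $r(Q)$ tends to its collisionless value as $\kappa\to\infty$. At $Q=0$ and low $T$ this value is

$$
\ln(2\delta\mu/\Delta_0)-\pi^2T^2/6\delta\mu^2+\cdots.
$$

For a bias slightly above $\Delta_0/2$, it is positive at $T=0$, negative at some $T>0$, and positive at high $T$. The same signs hold for sufficiently large $\kappa$. The re-entrant $q=0$ line of Ref. [2] is thus recovered in this limit.

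## IV. Summary

We have included atomic collisions self-consistently in the pairing theory of a driven-dissipative Fermi gas. At weak coupling the steady state is the unique solution of Eq. (14). FFLO-type fluctuations survive above a damping of order $(p_{\rm F}a_s)^2\delta\mu^2/\varepsilon_{\rm F}$ and are absent below a damping of the same order. At still weaker damping the re-entrance disappears, and the phase boundary approaches an ellipse. At arbitrary coupling, the entropy bound (12) excludes FFLO-type fluctuations from any regular weak-damping limit.

Several problems remain. We have not found the sharp constant in Eq. (16), or shown that the character of the fluctuations changes only once inside that interval. The threshold at unitarity requires the full equations (3)–(5). Our results also concern only the normal state and its linear instability. They do not cover bistability [4], nonuniform ordered states [12], or the critical window in which fluctuations can obstruct FFLO order [17].

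## Appendix A: Derivation of Eqs. (8) and (9)

In the limit of Sec. II.C, $\Delta_0/\varepsilon_{\rm F}\sim e^{-\pi/2p_{\rm F}|a_s|}$. All level widths are of order $(p_{\rm F}a_s)^2\Delta_0^2/\varepsilon_{\rm F}\ll\Delta_0$. The spectral weights may therefore be replaced by delta functions, with the Hartree shift absorbed in $p_{\rm F}$. The rates (4) vary with momentum only on the scale $p_{\rm F}$. Equation (5) then gives $f=f(\epsilon)$ near the Fermi surface.

**Pair propagator.** With $h(\epsilon)=\langle{\rm sgn}(\epsilon-X)\rangle$, Eq. (3) becomes

$$
\chi=\frac{N_0}2\int_{-\Lambda}^{\Lambda}d\epsilon\left\langle\frac{h(\epsilon)}{\epsilon-Q\zeta-z}\right\rangle=N_0\left\langle\ln\frac{\Lambda}{-i(z-W)}\right\rangle .
$$

Energies far above $\Delta_0$ contribute a constant that does not depend on $f$. We fix it by the equilibrium value $r(0)=\ln(T/T_{c0})$. This gives Eq. (9).

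**Collision rates.** For four momenta on the Fermi surface, the pair momentum has weight $q^2dq/q^2$, which is uniform on $(0,2p_{\rm F})$. For $q\gg\Delta_0/v_{\rm F}$, we have $|N_0\Gamma^{\rm R}|^{-1}=\ln(v_{\rm F}q/\Delta_0)+O(1)$, independent of $f$ and $\nu$ to leading order. The average of $|\Gamma^{\rm R}|^2$ over this range is $(4\pi a_s/m)^2[1+O(p_{\rm F}a_s)]$.

The remaining range $q\lesssim\Delta_0/v_{\rm F}$ is a fraction $O(\Delta_0/\varepsilon_{\rm F})$ of the phase space. If $\min_Qr(Q)>0$, Eq. (9) has no real zeros, and $|N_0\Gamma^{\rm R}|$ is bounded there. The relative contribution of this range is $O[\Delta_0/\varepsilon_{\rm F}(p_{\rm F}a_s)^2]$, which vanishes exponentially. The associated energy shift is likewise negligible compared with $\Delta_0$.

The angular average of the momentum delta function is

$$
\int d^3x\left[\frac{\sin p_{\rm F}x}{p_{\rm F}x}\right]^4=\frac{\pi^2}{p_{\rm F}^3}.
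$$

Hence

$$
\Sigma_{\rm in}=\frac{4ma_s^2}{\pi}\int d\epsilon_2\,d\epsilon_3\,[1-f(\epsilon_2)]f(\epsilon_3)f(\epsilon+\epsilon_2-\epsilon_3)=\frac{2ma_s^2}\pi\langle(S-\epsilon)_+^2\rangle .
$$

For the last step, write each distribution as an average of step functions. The integration region is then a triangle of area $(S-\epsilon)_+^2/2$.

Similarly, $\Sigma_{\rm out}=(2ma_s^2/\pi)\langle(\epsilon-S)_+^2\rangle$. Inserting both rates into Eq. (5) gives Eq. (8). In equilibrium their sum is the known rate $(2ma_s^2/\pi)(\epsilon^2+\pi^2T^2)$ [18].

## Appendix B: Proof of Result 2

**Uniqueness.** If $\langle X^4\rangle<\infty$, the symmetrization in Eq. (11) applies to Eq. (8) with $\phi=1$ and $\phi=\epsilon$. It gives $\langle X\rangle=0$ and $\langle X^2\rangle=\sigma^2$. Thus $\langle(S-\epsilon)^2\rangle=\epsilon^2+3\sigma^2$.

The third derivative of $\langle(S-\epsilon)_+^2\rangle$ is $-2$ times the law of $S$. For $t>0$, the Fourier transforms of $f$ and $\langle(S-\epsilon)_+^2\rangle$ are therefore $-ig$ and $2i|g|^2g$. Equation (8) becomes

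$$
-g''+2|g|^2g+M^2g=\kappa g_0.
$$

The difference $u$ of two solutions vanishes at $t=0$ and at infinity. The map $g\mapsto|g|^2g$ is monotone, so $(|u|^2)''\ge2\,{\rm Re}(u^*u'')\ge0$. Hence $u=0$.

**Existence.** Set $\sigma=1$ and $x_k=\langle X^k\rangle$. Consider the symmetric laws with $x_2=1$ and $x_6\le R$. They form a convex, weakly compact set. For such a law define

$$
\tilde f=\frac{\kappa F+\langle(S-\epsilon)_+^2\rangle}{\kappa+3+\epsilon^2}.
$$

The ratio

$$
\frac{\tilde f}{1-\tilde f}=\frac{\kappa F+\langle(S-\epsilon)_+^2\rangle}{\kappa(1-F)+\langle(\epsilon-S)_+^2\rangle}
$$

is non-increasing. So $\tilde f$ defines a symmetric variable $\tilde X$, with moments $\tilde x_{k}=2k\int_0^\infty\epsilon^{k-1}\tilde f\,d\epsilon$ for even $k$.

Integrate $(\kappa+3+\epsilon^2)\tilde f$ against $\epsilon$ and $\epsilon^3$. Using $\langle S^4\rangle=3x_4+18$ and $\langle S^6\rangle=3x_6+90x_4+90$, we obtain

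$$
2(\kappa+3)(\tilde x_2-1)=x_4-\tilde x_4,\qquad
\tilde x_6\le\tfrac3{10}x_6+9x_4+9+\tfrac32\kappa\langle Y^4\rangle .
\tag{B1}
$$

Now restore unit variance. If $\tilde x_2\ge1$, divide $\tilde X$ by $\sqrt{\tilde x_2}$. Otherwise add an independent symmetric variable $\pm\sqrt{1-\tilde x_2}$.

The fourth moment of a law with variance at most one is bounded by the square root of its sixth moment. The new sixth moment is therefore at most $3R/10+O(\sqrt R)$, which is below $R$ for large $R$. The resulting map is weakly continuous, because sixth moments are bounded. It has a fixed point by the Schauder-Tychonoff theorem.

At the fixed point, $\tilde x_2>1$ would imply $x_4<\tilde x_4$, and $\tilde x_2<1$ would imply $x_4>\tilde x_4$. Both contradict Eq. (B1). Hence $\tilde f=f$, and Eq. (8) holds.

## Appendix C: Proof of Result 3

### 1. Two representations of $r(Q)-r(0)$

Define, for $x>0$,

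$$
\Phi(x)=\langle\ln|x-Q\zeta|\rangle-\ln x,\qquad
w(x)=-\Phi'(x)=\frac1x-\frac1{2Q}\ln\left|\frac{x+Q}{x-Q}\right|,
$$

$$
L(x)=\frac12+\frac{x^2-Q^2}{4Qx}\ln\left|\frac{x+Q}{x-Q}\right| .
$$

The Lindhard function $L$ increases strictly from 0 to 1, and $(xL)'=1-xw$. These facts give

$$
\int_0^s\epsilon w\,d\epsilon=s[1-L(s)]>0,\qquad
\Phi(x)=\int_x^\infty\left[\ln\frac sx-1\right]L'(s)\,ds .
\tag{C1}
$$

The second identity is checked by differentiation, since both sides vanish at infinity.

For $\epsilon>0$ we have $h(\epsilon)={\rm Prob}(|X|<\epsilon)$, and $r(Q)-r(0)=\langle\Phi(|X|)\rangle$. Therefore

$$
r(Q)-r(0)=\int_0^\infty hw\,d\epsilon=\int_0^\infty(K-h)L'\,d\epsilon,\qquad K(\epsilon)=\int_0^\epsilon\frac{h(x)}x\,dx .
\tag{C2}
$$

### 2. Absence of FFLO-type fluctuations

By Eq. (C2), it suffices to prove $K>h$ for all $\epsilon>0$. Set $\sigma=1$ and $\kappa\le1/10$, so that $3<M^2\le3.1$.

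Split Eq. (15) into $h_1=\kappa h_0/(\epsilon^2+M^2)$ and $h_2=J/(\epsilon^2+M^2)$. Define $K_0,K_1,K_2$ from $h_0,h_1,h_2$ as in Eq. (C2). With $\bar s=\langle|S|\rangle$ and $P(x)={\rm Prob}(|S|<x)$, we have

$$
J=2\bar s\epsilon+R,\qquad R(\epsilon)=2\int_0^\epsilon(\epsilon-x)P(x)\,dx .
$$

**Step 1: the density of $X$.** The law $h'/2$ of $X$ is a sum $\varrho_1+\varrho_2$. The part $\varrho_1$ is at most $z=\kappa/M^2\le1/31$ times the law of $Y$. The part $\varrho_2$ is an even density, given for $\epsilon>0$ by

$$
(\epsilon^2+M^2)\varrho_2=\bar s+\tfrac12R'-\epsilon h=\langle(|S|-\epsilon)_+\rangle+\epsilon(1-h).
\tag{C3}
$$

Averaging first over $|X_i|$ at fixed signs gives $\bar s\ge\frac32\langle|X|\rangle$. So the last expression in Eq. (C3) lies between $0$ and $\frac53\bar s$.

Let $\beta=\sup\varrho_2$. Chebyshev's inequality gives $4\beta\ge3/4-z$, so $\beta>1/6$.

Next, ${\rm Prob}(|Y_1+Y_2+Y_3|<x)\le2\sqrt2\,x$. To see this, distinguish two cases.

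- If $\delta\mu^2\le1/2$, the density of $Y$ is at most $1/4T<\sqrt2$.
- Otherwise, the sum is an odd multiple of $\delta\mu$ plus a symmetric unimodal variable, whose density at $y$ is at most $1/2|y|$. The probability is then at most $2x/\delta\mu$ for $x\le\delta\mu/2$, and this bound is trivial for larger $x$.

Expanding the threefold convolution of $\varrho_1+\varrho_2$ now yields

$$
P(x)\le2bx,\qquad b=(1+z+z^2)\beta+\sqrt2z^3\le1.04\beta .
\tag{C4}
$$

We claim that $\beta\le\bar s/M^2$. For $\epsilon^2\ge\frac23M^2$, the bound $\frac53\bar s$ already gives $\varrho_2\le\bar s/M^2$. For smaller $\epsilon$, use

$$
\tfrac12R'\le b\epsilon^2\le1.74\,\bar s\epsilon^2/M^2,\qquad \epsilon h\ge\frac{2\bar s\epsilon^2}{\epsilon^2+M^2}\ge1.2\,\bar s\epsilon^2/M^2 .
$$

The middle expression in Eq. (C3) is then at most $\bar s(1+\epsilon^2/M^2)$, which proves the claim.

Thus $b\le1.04\,\bar s/M^2$. Equation (C4) also gives $\bar s=\int(1-P)\,dx\ge1/4b$. Together these imply $\bar s/M^2\ge0.2784$.

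**Step 2: the collision part.** Equation (C4) gives $\epsilon R'-R=2\int_0^\epsilon xP\,dx\le\frac43b\epsilon^3$. Hence $R-\int_0^\epsilon R\,dx/x\le\frac49b\epsilon^3$. With $y=\epsilon/M$,

$$
(\epsilon^2+M^2)(K_2-h_2)\ge\epsilon^3\left[\frac{2\bar s}{M^2}\,\frac{(1+y^2)\arctan y-y}{y^3}-\frac49b\right].
$$

The function of $y$ equals $(2/y)\int_0^1u\arctan(yu)\,du$. It is decreasing, with value $\pi/2-1$ at $y=1$. Therefore

$$
(\epsilon^2+M^2)(K_2-h_2)\ge0.189\,\epsilon^3\qquad(\epsilon\le M).
\tag{C5}
$$

For $\epsilon\ge M$, use $J\ge\epsilon^2$ and $\epsilon J'-J\le\epsilon^2$. These give $(h_2/\epsilon)'\le0$. So $K_2-h_2$ is non-decreasing there and exceeds $0.16$.

**Step 3: the bath part.** We show that $h_0-K_0\le1.8\,\epsilon^3$. This is immediate for $\epsilon\ge1$ and for $T=0$.

Otherwise put $u=\epsilon/T$, $v=\delta\mu/T$, and $V=1/T=\sqrt{v^2+\pi^2/3}$. Then $h_0=\sinh u/(\cosh u+\cosh v)$. With ${\rm Shi}$ the hyperbolic sine integral,

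$$
h_0-K_0\le\frac{\sinh u-{\rm Shi}\,u}{1+\cosh v}\le\epsilon^3\,\frac{\sinh V-V}{1+\cosh v}.
$$

Here we used that $(\sinh u-{\rm Shi}\,u)/u^3$ increases and that ${\rm Shi}\,V\ge V$.

Convexity of $\cosh\sqrt x$ gives $\cosh v\ge(1-1.645/V)\sinh V$. It therefore suffices to show that

$$
(2.961-0.8V)\frac{\sinh V}V\le V+1.8.
$$

Since $(a-V)e^V\le e^{a-1}$, the left side is at most $0.4e^{2.702}/V$. This is below $3.3$ because $V\ge\pi/\sqrt3$, while the right side exceeds $3.6$.

**Conclusion.** We have $K_1\ge\kappa K_0/(\epsilon^2+M^2)$, so $(\epsilon^2+M^2)(h_1-K_1)\le0.18\,\epsilon^3$. Comparison with Eq. (C5) gives $K>h$ for $\epsilon\le M$. For $\epsilon\ge M$, we have $h_1<0.02<0.16$. This proves part (i).

### 3. Survival of FFLO-type fluctuations

Let $n(y)=\int_0^\infty j(\epsilon,\sqrt y)\,w\,d\epsilon/(\epsilon^2+M^2)$. Since $\partial_sj=2\min(\epsilon,s)$,

$$
n''(y)=-\frac1{2y^{3/2}}\int_0^{\sqrt y}\frac{\epsilon w}{\epsilon^2+M^2}\,d\epsilon<0 .
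$$

The sign follows from Eq. (C1) by partial integration, because the weight decreases. Jensen's inequality and $\langle S^2\rangle=3\sigma^2$ then give

$$
r(Q)-r(0)\le\int_0^\infty\frac{\kappa h_0+j(\epsilon,\sqrt3\sigma)}{\epsilon^2+M^2}\,w\,d\epsilon .
\tag{C6}
$$

Set $T=0$ and $Q=\delta\mu=1$. The fraction in Eq. (C6) equals

- $2\sqrt3\epsilon/(\epsilon^2+M^2)$ for $\epsilon<1$,
- $(2\sqrt3\epsilon+\kappa)/(\epsilon^2+M^2)$ for $1<\epsilon<\sqrt3$,
- $1$ for $\epsilon>\sqrt3$.

On $(0,1)$, the function $w=1/\epsilon-{\rm artanh}\,\epsilon$ changes sign once, from positive to negative. Also $\int_0^1\epsilon w\,d\epsilon=1/2$ and $\int_0^1\epsilon^3w\,d\epsilon=0$. Hence

$$
\int_0^1\frac{\epsilon w\,d\epsilon}{\epsilon^2+M^2}=\frac1{2M^2}-\frac1{M^2}\int_0^1\frac{\epsilon^3w\,d\epsilon}{\epsilon^2+M^2}\le\frac1{2M^2}.
$$

For $\epsilon>1$, $w$ is negative and $\int_1^\infty|w|\,d\epsilon=1-\ln2$. With $\ell={\rm arcoth}\sqrt3$, the moments $I_k=\int_1^{\sqrt3}\epsilon^k|w|\,d\epsilon$ are

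$$
I_0=\sqrt3\ell-\tfrac12\ln6\simeq0.24464,\qquad I_1=\ell-\tfrac12(\sqrt3-1)\simeq0.29245,
$$

$$
I_2=\sqrt3\ell-\tfrac23-\tfrac16\ln2\simeq0.35833,\qquad I_3=2\ell-\tfrac12\sqrt3\simeq0.45093 .
$$

Applying Jensen's inequality to $1/(\epsilon^2+M^2)$ on $(1,\sqrt3)$ gives

$$
r(1)-r(0)\le\frac{\sqrt3}{M^2}-\frac{2\sqrt3I_1}{M^2+I_3/I_1}-\frac{\kappa I_0}{M^2+I_2/I_0}-(1-\ln2-I_0),
$$

where $M^2=\kappa+3$. The sum of the first two terms decreases with $\kappa$, and so does the third term. At $\kappa=3$ the right side is

$$
0.28868-0.13433-0.09832-0.06221<-0.006 .
$$

The right side of Eq. (C6) is continuous in $T$, which completes part (ii).

## Appendix D: Proof of Result 4

Choose units with $1\le\sigma\le2$, let $\kappa\le1$, and write $\delta=\delta\mu$. The letter $C$ denotes absolute constants. Either $\delta\ge1/2$ or $\pi T\ge3/2$.

Integrals to infinity are understood with a factor $e^{-0^+t}$. In this sense $r(0)-\ln(T_*/T_{c0})=-\int_0^\infty(g-g_*)\,dt$.

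Let $\mathcal R$ be the Dirichlet inverse of $M^2-\partial_t^2$ on $(0,\infty)$, and let $\psi=\mathcal R1=(1-e^{-Mt})/M^2$. Suppose that $(M^2-\partial_t^2+\mathcal V)y=\eta$, with $0\le\mathcal V\le6/t^2$, $y(0)=0$, and $y$ polynomially bounded. The maximum principle and integration give

$$
|y|\le\mathcal R|\eta|,\qquad\int y\,dt=\int\psi(\eta-\mathcal Vy)\,dt .
\tag{D1}
$$

**Proof of Eq. (17).** Take $y=g-g_*$. Then $\mathcal V=2(g^2+gg_*+g_*^2)$ and $\eta=\kappa(g_0-g_*)$. Since $|g_0-g_*|\le Ct/(1+t^2)$,

$$
|g-g_*|\le C\kappa t/(1+t^2).
\tag{D2}
$$

Thus $\int\psi\mathcal Vy\,dt=O(\kappa)$.

Write $g_0=s(t)\cos(\delta t)/t$, with $s=\pi Tt/\sinh\pi Tt$. The integral $\int\psi(g_0-g_*)\,dt$ is bounded. For $\delta\ge1/2$ this follows from Dirichlet's test, and otherwise from exponential decay. Equation (17) follows.

**Monotonicity.** Take nearby temperatures $T_1<T_2$, and let $d=\pi^2(T_2^2-T_1^2)$. Put

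$$
u=\frac{g_1-g_2}d,\qquad u_*=\frac{g_{*1}-g_{*2}}d,\qquad B=\frac{s_1-s_2}{t^2d}.
$$

The function $\sqrt x/\sinh\sqrt x=\prod_n(1+x/\pi^2n^2)^{-1}$ is completely monotone. So $B$ is positive, decreasing, and at most $1/6$. By scaling, $|(tB)'|\le C$ and $\int|(tB)''|\,dt\le C$.

Use $M=M_1$, and let $\mathcal V=2(g_1^2+g_1g_2+g_2^2)$, with $\mathcal V_*$ defined likewise. Put $u_B=\mathcal R[tB\cos\delta t]$, so that $|u_B|\le Ct$. Subtracting the equations (14) for the two temperatures shows that $y=u-u_*-\kappa u_B$ has the source

$$
\eta=(g_2-g_{*2})-(\kappa+\mathcal V-\mathcal V_*)u_*-\kappa\mathcal Vu_B .
$$

Equation (D2) gives $|\mathcal V-\mathcal V_*|\le C\kappa$, and $|u_*|\le Cte^{-t}$. Hence $|\eta|\le C\kappa/t$, and Eq. (D1) gives $\int\psi\mathcal V|y|\,dt\le C\kappa$. The first two terms of $\eta$ contribute $O(\kappa)$ to $\int\psi\eta\,dt$, by Eqs. (17) and (D2).

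It remains to bound $\int u_B\,dt=\int\psi\,tB\cos\delta t\,dt$ and $\int_1^\infty\mathcal Vu_B\,dt$. For $\pi T_1\ge3/2$, both integrands decay exponentially.

For $\delta\ge1/2$, the first is bounded after two partial integrations. For the second, the exponential kernel of $\mathcal R$ and the bound $|g_i^3|\le t^{-3}$ give, for $t\ge1$,

$$
u_B=\frac{tB\cos\delta t}{M^2+\delta^2}+O(1),\qquad g_i=\frac{\kappa s_i\cos\delta t}{(M_i^2+\delta^2)t}+O(t^{-2}).
$$

So $\mathcal Vu_B$ is a bounded combination of the terms $s_is_j(B/t)\cos^3\delta t$, plus $O(t^{-2})$. Each envelope is decreasing, and $\cos^3\delta t$ has a bounded primitive. Dirichlet's test bounds the integral.

We conclude that

$$
\frac{r_2(0)-r_1(0)}d=\int u\,dt=\frac{\ln(T_{*2}/T_{*1})}{d}+O(\kappa)\ge\frac1{24}-C\kappa ,
$$

which is positive for small $\kappa$.
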